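\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ketbra}[2]{| #1\rangle\langle #2|}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Cb}{C_{\mathfrak b}}
\newcommand{\Dom}{\mathcal{D}}

\begin{document}

\title{A short proof of the Hopf bifurcation\\ in a mean field quantum laser equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Fagnola and Mora that the mean field
quantum laser equation has a supercritical Poincar\'e-Andronov-Hopf bifurcation at the
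level of density operators. The proof rests on two facts. Along every regular solution,
the variance of the annihilation operator is a constant multiple of $\ee^{-2\kappa t}$,
where $2\kappa$ is the photon loss rate. Moreover, a state with small variance is close
to the product of a coherent state and an atomic state, both determined by three mean
values. Hence, for all values of the parameters, the quantum state tracks a solution of
the Maxwell-Bloch equations with an exponentially small error. From this we obtain the
classification of the stationary and free interaction solutions, the global exponential
stability of the equilibrium below the first threshold, and the local exponential
stability of the limit cycle, with its asymptotic phase, between the first and second
thresholds. The convergence holds in a weighted trace norm, which also controls all
observables that are bounded, together with their adjoints, by the number operator.
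No stochastic calculus, semigroup theory or operator perturbation theory is needed.
\end{abstract}

\noindent{\it AMS}: 37L10, 37L15, 81S22, 82C10.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper contains a short, self-contained proof of the supercritical Hopf bifurcation
that Fagnola and Mora \cite{FM21} established for a fully quantum model of a laser.

The model couples one cavity mode to a medium of two-level atoms, in the mean field
approximation (see, e.g., Section 3.7.3 of \cite{BP}). Its state is a density operator
$\rho_t$ on $\mathfrak h=\ell^2(\mathbb Z_+)\otimes\mathbb C^2$ that evolves according to
\begin{equation}\label{eq:laser}
\begin{aligned}
\frac{d}{dt}\rho_t={}&-\ii\omega\,[N+\sigma^3/2,\rho_t]
+g\left[S(t)a^\dagger-\overline{S(t)}a+\overline{A(t)}\sigma^--A(t)\sigma^+,\rho_t\right]\\
&+2\kappa\,\mathcal G_a(\rho_t)+\kappa_-\,\mathcal G_{\sigma^-}(\rho_t)
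+\kappa_+\,\mathcal G_{\sigma^+}(\rho_t).
\end{aligned}
\end{equation}
Here $a$ is the annihilation operator, $N=a^\dagger a$, the $\sigma$'s are Pauli matrices,
and $\mathcal G_L(\varrho)=L\varrho L^*-(L^*L\varrho+\varrho L^*L)/2$. The parameters are
$\omega\in\mathbb R$, $g\in\mathbb R\setminus\{0\}$ and $\kappa,\kappa_\pm>0$. The equation is
non-linear because its coefficients are two of the mean values
\[
A(t)=\Tr(\rho_t\,a),\qquad S(t)=\Tr(\rho_t\,\sigma^-),\qquad D(t)=\Tr(\rho_t\,\sigma^3).
\]
Put $\gamma=(\kappa_++\kappa_-)/2$ and
$d=(\kappa_+-\kappa_-)/(\kappa_++\kappa_-)\in\,]-1,1[$. The mean values obey the
Maxwell-Bloch equations
\begin{equation}\label{eq:MB}
\left\{
\begin{aligned}
A'&=-(\kappa+\ii\omega)A+gS,\\
S'&=-(\gamma+\ii\omega)S+gAD,\\
D'&=-4g\,\Re(\overline AS)-2\gamma(D-d).
\end{aligned}
\right.
\end{equation}

The dynamics of \eqref{eq:MB} near its simplest solutions is classical
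(see, e.g., \cite{FGM,NH}) and depends on the cooperative parameter
\[
\Cb=\frac{g^2d}{\kappa\gamma}.
\]
The point $(0,0,d)$ is stable for $\Cb<1$. If $\omega\ne0$, a periodic orbit branches off
at $\Cb=1$, and it is stable as long as
\begin{equation}\label{eq:second}
\gamma(\kappa-3\gamma)\,\Cb<\kappa^2+5\kappa\gamma .
\end{equation}
This condition is automatic when $\kappa\le3\gamma$. Otherwise it says that $\Cb$ is
below the second laser threshold.

Fagnola and Mora proved the well-posedness of \eqref{eq:laser} and derived \eqref{eq:MB}
in \cite{FM19}. In \cite{FM21} they showed that $\rho_t$ itself undergoes the
bifurcation. Their proof, the only earlier one that we know, views \eqref{eq:laser} as a
perturbation of an autonomous linear master equation. It represents the solution by a
stochastic Schr\"odinger equation, establishes a variation of constants formula in the
trace class, estimates the relaxation of the autonomous semigroup, and then treats
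unbounded observables by a further truncation argument.

We replace these steps by the study of one number,
\[
v(\varrho)=\Tr(\varrho N)-|\Tr(\varrho\,a)|^2 .
\]
First, the atoms enter the equations of $\Tr(\rho_tN)$ and of $|A(t)|^2$ through the same
term. This term cancels in the difference, and so $v(\rho_t)=\ee^{-2\kappa t}v(\rho_0)$.
Second, if $v(\varrho)$ is small, then the field is nearly in a coherent state. That state
is pure, so the field is nearly uncorrelated with the atom, whose state is determined by
the mean values of $\sigma^-$ and $\sigma^3$. Thus $\rho_t$ is exponentially close to an
explicit function of $(A(t),S(t),D(t))$, and only \eqref{eq:MB} remains to be studied.

In this way we prove Theorems 2.1--2.4 and 2.6 of \cite{FM21}, which keep their numbers
here. The hypotheses are the same or weaker, and the norm is stronger. Below the first
threshold the constant is explicit and the rate is at least that of \cite{FM21}.
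We use no result of \cite{FM21} or \cite{FM19}; in particular, we derive
\eqref{eq:MB} from the definition of solution.

The ingredients have precedents. A damped and driven oscillator is well known to preserve
coherent states and to have closed equations for the mean values of $a$ and $N$
(see, e.g., \cite{Korsch}). For \eqref{eq:laser}, the equation of $\Tr(\rho_tN)$ appears
in \cite{FM21}, where it is obtained probabilistically and serves to control the photon
number. That paper also displaces the field by a constant amplitude in order to treat the
autonomous equation. Azouit, Sarlette and Rouchon \cite{ASR} use the Lyapunov function
$\Tr(L\varrho L^*)$ with $L=a^k-\alpha^k$ and $\alpha$ constant, as well as a weighted trace
norm, for a linear master equation. Our $v$ is their function with $k=1$ and $\alpha$
equal to the current mean of $a$. Theorem \ref{th:static} below is a weighted
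form of Winter's gentle measurement lemma \cite{Winter}. Our treatment of
\eqref{eq:MB} is the standard one, by a quadratic Lyapunov function and by linearization
modulo the phase, as in \cite{NH,FM21}. What we add is the observation
that these ingredients reduce \eqref{eq:laser} to \eqref{eq:MB} directly.

Section \ref{sec:main} states the bifurcation theorems, Section \ref{sec:reduction}
states the reduction, and Section \ref{sec:proofs} contains all the proofs.

\subsection{Notation}

The canonical bases of $\ell^2(\mathbb Z_+)$ and $\mathbb C^2$ are $(e_n)_{n\ge0}$ and
$(e_+,e_-)$. We have $ae_n=\sqrt n\,e_{n-1}$, $ae_0=0$, $\sigma^\pm=\ketbra{e_\pm}{e_\mp}$ and
$\sigma^3=[\sigma^+,\sigma^-]$. Let $P_n$ be the spectral projection of $N$ for
$\{0,\dots,n\}$. Set $\Lambda=(I+N)^{1/2}$, and $\|x\|_N^2=\|x\|^2+\|Nx\|^2$ for $x$ in the
domain $\Dom(N)$. The letter $K$ stands for constants that depend only on
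$g,\kappa,\gamma,d$ and may change from line to line.

A density operator $\varrho$ is \emph{$N$-regular} if $\varrho=\sum_j\ketbra{x_j}{x_j}$
for a sequence $x_j\in\Dom(N)$ with $\sum_j\|x_j\|_N^2<\infty$. If $X$ and $Y$ are
relatively bounded with respect to $N$, then $X\varrho Y^*=\sum_j\ketbra{Xx_j}{Yx_j}$ and
$\Tr(\varrho X)=\sum_j\langle x_j,Xx_j\rangle$. The first series converges in the trace
norm $\|\cdot\|_1$, since $\|\,\ketbra{x}{y}\,\|_1=\|x\|\,\|y\|$. For a difference $\eta$
of $N$-regular density operators we put
\[
\|\eta\|_{1,N}=\|\Lambda\eta\Lambda\|_1\ \ge\ \|\eta\|_1 .
\]

We write $m(\varrho)=(\Tr(\varrho\,a),\Tr(\varrho\,\sigma^-),\Tr(\varrho\,\sigma^3))$. This
point belongs to
\[
\mathbb B=\{y=(z,s,\ell)\in\mathbb C\times\mathbb C\times\mathbb R:\ 4|s|^2+\ell^2\le1\},
\]
where distances are measured with the norm $|y|=(|z|^2+4|s|^2+\ell^2)^{1/2}$. Let $\Pi_z$ be
the projection onto the coherent vector
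$\mathcal E(z)=\ee^{-|z|^2/2}\sum_nz^ne_n/\sqrt{n!}$, which satisfies
$a\,\mathcal E(z)=z\,\mathcal E(z)$. For $y=(z,s,\ell)\in\mathbb B$ we define
\[
\Phi(y)=\Pi_z\otimes\tau(s,\ell),\qquad
\tau(s,\ell)=\begin{pmatrix}(1+\ell)/2&s\\ \overline s&(1-\ell)/2\end{pmatrix}.
\]
Then $\Phi(y)$ is an $N$-regular density operator with $m(\Phi(y))=y$ and $v(\Phi(y))=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum Hopf bifurcation}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Invariant sets}

The notions of solution are those of \cite{FM19,FM21}.

\begin{definition}
An \emph{$N$-weak solution} of \eqref{eq:laser} is a family $(\rho_t)_{t\ge0}$ of $N$-regular
density operators such that $A(t)$ is continuous and, for every bounded $X$ and every
$t\ge0$, the derivative of $\Tr(X\rho_t)$ exists and equals the trace of $X$ times the
right-hand side of \eqref{eq:laser}. The value of a constant $N$-weak solution is a
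\emph{stationary state}. An $N$-weak solution is a \emph{free interaction solution} if
$\rho_t=U_t\rho_0U_t^*$ for all $t\geq 0$, where $U_t=\exp(-\ii\omega t(N+\sigma^3/2))$.
\end{definition}

By Theorem 2.1 of \cite{FM19}, each $N$-regular density operator is the initial datum of
exactly one $N$-weak solution. Our arguments apply to any $N$-weak solution and do not
rely on this fact. Set
\[
m_\infty=(0,0,d),\qquad
\varrho_\infty=\Phi(m_\infty)=\ketbra{e_0}{e_0}\otimes
\Big(\frac{1+d}2\ketbra{e_+}{e_+}+\frac{1-d}2\ketbra{e_-}{e_-}\Big).
\]

\begin{theorem}\label{th:stationary}
The state $\varrho_\infty$ is stationary. If $\omega\ne0$, there is no other $N$-regular
stationary state.
\end{theorem}

\begin{proof} Given in Section \ref{sec:proof-inv}. \end{proof}

For $\Cb>1$ and $\vartheta\in\mathbb R$, set
\[
r_0=\frac{\gamma\sqrt{\Cb-1}}{\sqrt2\,|g|},\qquad
m_c(\vartheta)=\Big(r_0\ee^{-\ii\vartheta},\ \frac\kappa g\,r_0\ee^{-\ii\vartheta},\ \frac d{\Cb}\Big),
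\qquad\varrho_c(\vartheta)=\Phi(m_c(\vartheta)).
\]
The point $m_c(\vartheta)$ lies in $\mathbb B$, since
$4\kappa^2r_0^2/g^2+d^2/\Cb^2=d^2(2\Cb-1)/\Cb^2\le d^2$.

\begin{theorem}\label{th:free}
Let $\omega\ne0$. If $\Cb\le1$, the only free interaction solution is
$\rho_t\equiv\varrho_\infty$. If $\Cb>1$, the free interaction solutions are
$\rho_t\equiv\varrho_\infty$ and the non-constant functions
$t\mapsto\varrho_c(\omega t-\theta)$, $\theta\in[0,2\pi[$.
\end{theorem}

\begin{proof} Given in Section \ref{sec:proof-inv}. \end{proof}

\subsection{Long-time behavior}

In the next three theorems $(\rho_t)_{t\ge0}$ is an $N$-weak solution of \eqref{eq:laser}
and $\omega$ is any real number. The first one holds for every value of $\Cb$.

\begin{theorem}\label{th:dark}
If $A(0)=S(0)=0$, then for all $t\ge0$ we have $A(t)=S(t)=0$ and
\[
\|\rho_t-\varrho_\infty\|_1\le(1+|d|)\,\ee^{-2\gamma t}+4\,\ee^{-\kappa t}\sqrt{\Tr(\rho_0N)} .
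\]
\end{theorem}

\begin{proof} Given in Section \ref{sec:proof-below}. \end{proof}

Below the first threshold, $\varrho_\infty$ attracts every solution.

\begin{theorem}\label{th:below}
Let $\Cb<1$, and put $\delta=(1-\max\{\Cb,0\})\min\{\kappa,\gamma\}/2$. Then
\[
\|\rho_t-\varrho_\infty\|_{1,N}\le
96\,\big(2+|g|/\kappa\big)^2\big(1+\Tr(\rho_0N)\big)\,\ee^{-\delta t}\qquad\forall t\ge0 .
\]
\end{theorem}

\begin{proof} Given in Section \ref{sec:proof-below}. \end{proof}

The rate $\delta_{sys}$ of \cite{FM21} equals $\delta$ for $d<0$ and $2\delta/3$ for $d\ge0$.
The estimates of \cite{FM21} concern both the trace norm and unbounded observables.
By the next lemma, a bound in $\|\cdot\|_{1,N}$ contains both.

\begin{lemma}\label{lem:obs}
Let $X$ be a linear operator such that $X$ and $X^*$ are defined on $\Dom(N)$ and
\begin{equation}\label{eq:Nbounded}
\max\{\|Xx\|,\|X^*x\|\}\le\widetilde K\,\|x\|_N\qquad\forall x\in\Dom(N).
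\end{equation}
Then $|\Tr(\varrho X)-\Tr(\widetilde\varrho X)|\le\widetilde K\,\|\varrho-\widetilde\varrho\|_{1,N}$
for all $N$-regular density operators $\varrho$, $\widetilde\varrho$.
\end{lemma}

\begin{proof} Given in Section \ref{sec:proof-obs}. \end{proof}

Between the two thresholds, the cycle attracts the solutions whose initial mean values
are close to it.

\begin{theorem}\label{th:cycle}
Suppose that $\Cb>1$ and that \eqref{eq:second} holds. There are constants
$\epsilon_0,\lambda,K>0$, depending only on $g,\kappa,\gamma,d$, with the following property.
Let $0<\epsilon\le\epsilon_0$ and
\begin{equation}\label{eq:near}
\big|\,|A(0)|-r_0\big|<\epsilon,\qquad
\Big|S(0)-\frac\kappa g\,r_0\frac{A(0)}{|A(0)|}\Big|<\epsilon,\qquad
\Big|D(0)-\frac d{\Cb}\Big|<\epsilon .
\end{equation}
Then $A$ never vanishes, the formula
\begin{equation}\label{eq:phase}
\ee^{\ii\theta_\infty}=\frac{A(0)}{|A(0)|}
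\exp\Big(\ii g\int_0^{\infty}\Im\frac{S(t)}{A(t)}\,dt\Big)
\end{equation}
defines a number $\theta_\infty\in[0,2\pi[$ that does not depend on $\omega$, and
\begin{equation}\label{eq:cycle}
\|\rho_t-\varrho_c(\omega t-\theta_\infty)\|_{1,N}\le
K\Big(\epsilon+\sqrt{v(\rho_0)}+v(\rho_0)\Big)\ee^{-\lambda t}\qquad\forall t\ge0 .
\end{equation}
\end{theorem}

\begin{proof} Given in Section \ref{sec:proof-cycle}. \end{proof}

Since $v(\rho_0)\le\Tr(\rho_0N)$, the right-hand side of \eqref{eq:cycle} is at most
$K(1+\Tr(\rho_0N))\,\ee^{-\lambda t}$. Together with Lemma \ref{lem:obs}, this gives both
estimates of Theorem 2.6 of \cite{FM21}.

\begin{remark}
The operators $a$, $\sigma^-$, $\sigma^3$ and $N$ satisfy \eqref{eq:Nbounded} with
$\widetilde K=1$, and $v$ vanishes on the cycle. Hence \eqref{eq:near} holds, and the
prefactor in \eqref{eq:cycle} is as small as we wish, when $\rho_0$ is close enough to the
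cycle in $\|\cdot\|_{1,N}$. So the cycle is stable as well as attracting. Its amplitude
$r_0$ tends to $0$ as $\Cb\downarrow1$, and \eqref{eq:second} holds for $\Cb$ near $1$.
For $\omega\ne0$ this is the supercritical Hopf bifurcation.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to the Maxwell-Bloch equations}\label{sec:reduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The results of this section hold for all values of the parameters. The first one contains
everything that we need to know about the evolution \eqref{eq:laser}.

\begin{theorem}\label{th:moments}
\begin{itemize}
\item[(a)] If $(\rho_t)_{t\ge0}$ is an $N$-weak solution, then $m(\rho_t)$ solves
\eqref{eq:MB} and
\[
v(\rho_t)=\ee^{-2\kappa t}\,v(\rho_0)\qquad\forall t\ge0 .
\]
\item[(b)] If $y:[0,\infty[\,\to\mathbb B$ solves \eqref{eq:MB}, then $\Phi(y(t))$ is an
$N$-weak solution.
\end{itemize}
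\end{theorem}

\begin{proof} Given in Section \ref{sec:proof-moments}. \end{proof}

The second result involves no dynamics.

\begin{theorem}\label{th:static}
Let $\varrho$ be an $N$-regular density operator with $m(\varrho)=(A,S,D)$, and let
$y=(z,s,\ell)\in\mathbb B$. Put
\[
w=v(\varrho)+|A-z|^2,\qquad\Delta=\big(4|S-s|^2+(D-\ell)^2\big)^{1/2}.
\]
Then $v(\varrho)\ge0$ and
\begin{align}
\|\varrho-\Phi(y)\|_1&\le4\sqrt w+\Delta,\label{eq:static1}\\
\|\varrho-\Phi(y)\|_{1,N}&\le(2+|z|)^2\big(2\sqrt w+2w+\Delta\big).\label{eq:static2}
\end{align}
In particular, $v(\varrho)=0$ implies $\varrho=\Phi(m(\varrho))$.
\end{theorem}

\begin{proof} Given in Section \ref{sec:proof-static}. \end{proof}

Combining the two theorems we obtain the reduction.

\begin{corollary}\label{cor:reduction}
Let $(\rho_t)_{t\ge0}$ be an $N$-weak solution and $t\ge0$. Then
\[
\|\rho_t-\Phi(m(\rho_t))\|_1\le4\,\ee^{-\kappa t}\sqrt{v(\rho_0)} .
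\]
Moreover, for every $y=(z,s,\ell)\in\mathbb B$,
\begin{equation}\label{eq:reduction}
\|\rho_t-\Phi(y)\|_{1,N}\le3(2+|z|)^2(E+E^2),\qquad
E=\ee^{-\kappa t}\sqrt{v(\rho_0)}+|m(\rho_t)-y| .
\end{equation}
\end{corollary}

\begin{proof}
Use Theorem \ref{th:moments}(a). For the first bound take $y=m(\rho_t)$ in
\eqref{eq:static1}. For the second, note that $\sqrt w\le E$ and $\Delta\le E$ in
\eqref{eq:static2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proofs of the theorems of Section \ref{sec:reduction}}

\subsubsection{Proof of Theorem \ref{th:moments}}\label{sec:proof-moments}

\begin{proof}[Proof of (a)]
Let $X$ be a bounded operator that preserves $\Dom(N)$ and $\Dom(\Lambda)$. Writing
$\rho_t=\sum_j\ketbra{x_j}{x_j}$ in the definition of solution gives
$\frac d{dt}\Tr(\rho_tX)=\Tr(\rho_t\mathcal L_t(X))$, where
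\begin{align*}
\mathcal L_t(X)={}&\ii\omega[N+\sigma^3/2,X]
+g\big[X,\,Sa^\dagger-\overline Sa+\overline A\sigma^--A\sigma^+\big]\\
&+2\kappa\,\mathcal G^*_a(X)+\kappa_-\mathcal G^*_{\sigma^-}(X)+\kappa_+\mathcal G^*_{\sigma^+}(X)
\end{align*}
and $\mathcal G_L^*(X)=L^*XL-(L^*LX+XL^*L)/2$. For each $X$ used below, $\mathcal L_t(X)$ is a
linear combination of fixed bounded operators with continuous coefficients. Hence
$\Tr(\rho_t\mathcal L_t(X))$ is continuous, and we may integrate in $t$.

\emph{The atom.} Multiplying $2\times2$ matrices we get
\begin{equation}\label{eq:atom}
\mathcal L_t(\sigma^-)=-(\gamma+\ii\omega)\sigma^-+gA\sigma^3,\qquad
\mathcal L_t(\sigma^3)=-2g(\overline A\sigma^-+A\sigma^+)-2\gamma(\sigma^3-d).
\end{equation}
This gives the last two equations of \eqref{eq:MB}.

\emph{The photon number.} Put $\nu(t)=\Tr(\rho_tN)$. We shall use the rules
$af(N)=f(N+1)a$ and $a^\dagger f(N)a=Nf(N-1)$. Take $X=\min\{N,n\}$ and set
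$a_n=aP_n=P_{n-1}a$. Then $[X,a]=-a_n$, $[X,a^\dagger]=a_n^*$ and
$\mathcal G_a^*(X)=-NP_n=-a_n^*a_n$. Completing the square and using $|S|\le1$, we find
\[
\mathcal L_t(\min\{N,n\})=-2\kappa\,a_n^*a_n+gS\,a_n^*+g\overline S\,a_n\le\frac{g^2}{2\kappa}.
\]
By monotone convergence, $\nu(t)\le\nu(0)+g^2t/(2\kappa)$. Since
$0\le\Tr(\rho_ta_n^*a_n)\le\nu(t)$ and $|\Tr(\rho_ta_n)|\le\sqrt{\nu(t)}$, dominated
convergence now allows us to let $n\to\infty$ in the integrated equation. Thus
\begin{equation}\label{eq:nu}
\nu'=-2\kappa\nu+2g\,\Re(\overline AS).
\end{equation}

\emph{The field amplitude.} Take $X=h(N)a$ with $h(k)=\max\{1-k/n,0\}$. We have
$N(h(N-1)-h(N))=NP_n/n$ and $h(N)-h(N+1)=P_{n-1}/n$. Hence $[N,X]=-X$,
\[
2\mathcal G_a^*(X)=-X+\frac2nNP_na,\qquad[X,a^\dagger]=h(N)-\frac1nNP_n,\qquad
[X,a]=\frac1nP_{n-1}a^2,
\]
and so
\[
\mathcal L_t(X)=-(\kappa+\ii\omega)X+gS\,h(N)+R_n,\qquad
R_n=\frac1n\Big(NP_n(2\kappa a-gS)-g\overline S\,P_{n-1}a^2\Big).
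\]
For fixed $t$ we have $|\Tr(\rho_tR_n)|\le(K/n)\sum_j\|x_j\|_N^2\to0$. Moreover,
$\|NP_n\|\le n$ and $\|P_{n-1}a^2\|\le n+1$ give
$|\Tr(\rho_tR_n)|\le2\kappa\sqrt{\nu(t)}+3|g|$, which is locally bounded in $t$. Finally,
$0\le h(N)\le I$ and $h(N)\to I$ strongly as $n\to\infty$. Dominated convergence in the
integrated equation yields the first equation of \eqref{eq:MB}.

\emph{The variance.} That equation implies
$(|A|^2)'=-2\kappa|A|^2+2g\,\Re(\overline AS)$. Subtracting this from \eqref{eq:nu} we obtain
$\frac d{dt}v(\rho_t)=-2\kappa\,v(\rho_t)$.
\end{proof}

\begin{proof}[Proof of (b)]
Write $y=(z,s,\ell)$ and $\Pi=\Pi_{z(t)}$. Since $m(\Phi(y))=y$, the coefficients of
\eqref{eq:laser} at $\Phi(y)$ are $A=z$ and $S=s$. Each term of \eqref{eq:laser} acts either
on the field or on the atom, so we may check the two factors of $\Phi(y)$ separately.
Differentiating the series of $\mathcal E(z)$ gives, in trace norm,
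\[
\Pi'=z'\,a^\dagger\Pi+\overline{z'}\,\Pi a-2\Re(\overline zz')\,\Pi .
\]
By $a\Pi=z\Pi$, the field terms
$-\ii\omega[N,\Pi]+g[sa^\dagger-\overline sa,\Pi]+2\kappa\mathcal G_a(\Pi)$ equal the same
expression with $-(\kappa+\ii\omega)z+gs$ in place of $z'$. Thus the first equation of
\eqref{eq:MB} gives the equation for $\Pi$. It suffices to test the equation for
$\tau(s,\ell)$ against $I$, $\sigma^\pm$ and $\sigma^3$. By \eqref{eq:atom}, it then reduces to
the last two equations of \eqref{eq:MB}.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:static}}\label{sec:proof-static}

\begin{proof}
Write $\varrho=\sum_j\ketbra{x_j}{x_j}$ and $b=a-z$. Expanding the squares gives
$\sum_j\|bx_j\|^2=w$, and the choice $z=A$ shows that $v(\varrho)\ge0$.

Let $P=\Pi_z\otimes I$ and $Q=I-P$, so that $bP=0$. We claim that
\begin{equation}\label{eq:gap}
\|Qx\|\le\|bx\|\qquad\forall x\in\Dom(N).
\end{equation}
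For $z=0$ this is the inequality $I-P_0\le N$. The general case follows by conjugation with
the Weyl operator $W=\exp(za^\dagger-\overline za)$, which is unitary and satisfies
$WaW^*=a-z$ and $We_0=\mathcal E(z)$ (see, e.g., \cite{Partha}).

Put $p_j=Px_j$ and $q_j=Qx_j$. By \eqref{eq:gap},
$\chi:=\sum_j\|q_j\|^2\le\min\{1,w\}$. As $\Pi_z$ has rank one, $P\varrho P=\Pi_z\otimes\tau_0$
for some $2\times2$ matrix $\tau_0$. Therefore
\begin{equation}\label{eq:split}
\varrho-\Phi(y)=\sum_j\Big(\ketbra{p_j}{q_j}+\ketbra{q_j}{p_j}+\ketbra{q_j}{q_j}\Big)
+\Pi_z\otimes\big(\tau_0-\tau(s,\ell)\big).
\end{equation}
The partial trace over the field sends $\varrho$ to $\tau(S,D)$, and it sends $P\varrho Q$ and
$Q\varrho P$ to $0$. Hence $\tau(S,D)-\tau_0$ is the partial trace of $Q\varrho Q$, which is
non-negative with trace $\chi$. The eigenvalues of $\tau(S,D)-\tau(s,\ell)$ are
$\pm\Delta/2$, and so
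\[
\|\tau_0-\tau(s,\ell)\|_1\le\chi+\Delta .
\]
By \eqref{eq:split} and the Cauchy-Schwarz inequality,
$\|\varrho-\Phi(y)\|_1\le2\sqrt\chi+2\chi+\Delta$. This proves \eqref{eq:static1}, since
$\chi\le\sqrt\chi\le\sqrt w$.

Now let $c=2+|z|$. We have $\|\Lambda x\|^2=\|x\|^2+\|ax\|^2$, $ap_j=zp_j$ and
$aq_j=bx_j+zq_j$. With \eqref{eq:gap} this gives
\[
\|\Lambda p_j\|\le c\,\|x_j\|,\qquad\|\Lambda q_j\|\le c\,\|bx_j\|,\qquad
\|\Lambda\Pi_z\Lambda\|_1=1+|z|^2\le c^2 .
\]
Multiplying \eqref{eq:split} by $\Lambda$ on both sides and estimating as before, we get
$\|\varrho-\Phi(y)\|_{1,N}\le c^2(2\sqrt w+w+\chi+\Delta)$, which implies \eqref{eq:static2}.
\end{proof}

\subsection{Proofs of Theorems \ref{th:stationary} and \ref{th:free}}\label{sec:proof-inv}

\begin{proof}[Proof of Theorem \ref{th:stationary}]
As $m_\infty$ is an equilibrium of \eqref{eq:MB}, Theorem \ref{th:moments}(b) shows that
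$\varrho_\infty$ is stationary. Let $\varrho$ be any stationary state. By Theorem
\ref{th:moments}(a), $v(\varrho)=0$ and $m(\varrho)=(A,S,D)$ is an equilibrium of
\eqref{eq:MB}. Thus $\varrho=\Phi(m(\varrho))$, and the first two equations of \eqref{eq:MB} give
$A\,\big(g^2D-(\kappa+\ii\omega)(\gamma+\ii\omega)\big)=0$. If $\omega\ne0$, the second factor is
not real. So $A=0$, and then $S=0$ and $D=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
For $y=(z,s,\ell)$ write $y_t=(\ee^{-\ii\omega t}z,\ee^{-\ii\omega t}s,\ell)$. We have
$U_t\Phi(y)U_t^*=\Phi(y_t)$, and conjugation by $U_t$ leaves $v$ unchanged. So $v$ is constant
along a free interaction solution, and by Theorem \ref{th:moments}(a) it is zero. By Theorems
\ref{th:moments} and \ref{th:static}, the free interaction solutions are therefore exactly the
functions $\Phi(y_t)$ such that $y\in\mathbb B$ and $y_t$ solves \eqref{eq:MB}. The last
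condition reads
\[
gs=\kappa z,\qquad\gamma s=gz\ell,\qquad2g\,\Re(\overline zs)=\gamma(d-\ell).
\]
For $z=0$ it is equivalent to $y=m_\infty$. For $z\ne0$ it is equivalent to $s=\kappa z/g$,
$\ell=\kappa\gamma/g^2$ and $|z|^2=\gamma^2(\Cb-1)/(2g^2)$. This means that $\Cb>1$ and
$y=m_c(-\theta)$ for some $\theta\in[0,2\pi[$, in which case $y_t=m_c(\omega t-\theta)$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:dark} and \ref{th:below}}\label{sec:proof-below}

\begin{proof}[Proof of Theorem \ref{th:dark}]
By uniqueness for \eqref{eq:MB}, $m(\rho_t)=(0,0,d+(D(0)-d)\ee^{-2\gamma t})$. Apply
\eqref{eq:static1} with $y=m_\infty$. Then $w=\ee^{-2\kappa t}\Tr(\rho_0N)$ and
$\Delta\le(1+|d|)\ee^{-2\gamma t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:below}]
Let $C_+=\max\{\Cb,0\}$ and $V=4|d|\,|A|^2+4|S|^2+(D-d)^2$. From \eqref{eq:MB},
\[
V'=-8\big(\kappa|d|\,|A|^2+\gamma|S|^2\big)-4\gamma(D-d)^2+8g\,(|d|+d)\,\Re(\overline AS).
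\]
The last term vanishes if $d\le0$. If $d>0$, then $|g|d=\sqrt{\Cb\,\kappa\gamma d}$. In both cases
that term is at most $8\sqrt{C_+}\,(\kappa|d|\,|A|^2+\gamma|S|^2)$. Since
$2(1-\sqrt{C_+})\ge1-C_+$, we obtain $V'\le-2\delta V$.

Put $M=(1+\Tr(\rho_0N))^{1/2}$. As $|A(0)|^2\le\Tr(\rho_0N)$ and
$4|S(0)|^2+(D(0)-d)^2\le(1+|d|)^2$, we have $V(0)\le4M^2$. Hence
\[
\big(4|S(t)|^2+(D(t)-d)^2\big)^{1/2}\le2M\ee^{-\delta t}.
\]
The first equation of \eqref{eq:MB} and the inequality $\delta\le\kappa/2$ now give
\[
|A(t)|\le M\ee^{-\kappa t}+|g|M\int_0^t\ee^{-\kappa(t-t')-\delta t'}dt'
\le M\big(1+2|g|/\kappa\big)\ee^{-\delta t}.
\]
Thus, for $y=m_\infty$, the quantity $E$ in \eqref{eq:reduction} is at most
$2M(2+|g|/\kappa)\ee^{-\delta t}$. It follows that
$E+E^2\le8M^2(2+|g|/\kappa)^2\ee^{-\delta t}$, and \eqref{eq:reduction} with $z=0$ completes
the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:obs}}\label{sec:proof-obs}

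The lemma is a special case of a classical interpolation inequality of Heinz type; compare
Theorem VI.1.38 of \cite{Kato}, which plays the same role in \cite{FM21}. We include the
standard spectral radius argument.

\begin{proof}
On the finite-dimensional space $P_n\mathfrak h$, let $X_n=P_nXP_n$ and
$T_n=\Lambda^{-1}X_n\Lambda^{-1}$. As $\|x\|_N\le\|\Lambda^2x\|$, the matrices
$X_n\Lambda^{-2}$ and $X_n^*\Lambda^{-2}$ have norm at most $\widetilde K$. The non-negative matrix
\[
T_n^*T_n=\Lambda^{-1}\,(X_n^*\Lambda^{-2})(X_n\Lambda^{-2})\,\Lambda
\]
is similar to their product, so its eigenvalues are at most $\widetilde K^2$. Thus
$\|T_n\|\le\widetilde K$ for all $n$, and there is an operator $T$ with
$\|T\|\le\widetilde K$ and $P_nTP_n=T_n$. The identity
$\langle x,Xx\rangle=\langle\Lambda x,T\Lambda x\rangle$ holds on each $P_n\mathfrak h$. It extends
to $\Dom(N)$ because $\|P_nx-x\|_N\to0$. Therefore
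$\Tr(\varrho X)-\Tr(\widetilde\varrho X)=\Tr\big(T\Lambda(\varrho-\widetilde\varrho)\Lambda\big)$,
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:cycle}}\label{sec:proof-cycle}

We use two textbook facts (see, e.g., \cite{Teschl}). By the Routh-Hurwitz criterion, a cubic
$\mu^3+c_2\mu^2+c_1\mu+c_0$ with positive coefficients has all its roots in the open left
half-plane if $c_2c_1>c_0$. By the principle of linearized stability, if all eigenvalues of the
Jacobian of a smooth vector field at an equilibrium $\xi_*$ lie in that half-plane, then there are
$K,\lambda>0$ such that every solution that starts close enough to $\xi_*$ is global and
satisfies $|\xi(t)-\xi_*|\le K|\xi(0)-\xi_*|\ee^{-\lambda t}$ for $t\ge0$.

\begin{proof}
Take $\epsilon_0\le r_0/2$, so that $|A(0)|>r_0/2$. Let $[0,t_*[$ be the maximal interval on which
$A\ne0$. On it we set $r=|A|$ and $u=gS/A$. Then $A'=(u-\kappa-\ii\omega)A$, and \eqref{eq:MB}
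gives a closed system that does not involve $\omega$:
\begin{equation}\label{eq:reduced}
r'=(\Re u-\kappa)\,r,\qquad u'=g^2D+(\kappa-\gamma)u-u^2,\qquad
D'=-4r^2\,\Re u-2\gamma(D-d).
\end{equation}
The point $(r,u,D)=(r_0,\kappa,d/\Cb)$ is an equilibrium. In the linearization there, $\Im u$
decouples and has the eigenvalue $-(\kappa+\gamma)$. The block of the variables $(r,\Re u,D)$ is
\[
\begin{pmatrix}0&r_0&0\\0&-(\kappa+\gamma)&g^2\\-8\kappa r_0&-4r_0^2&-2\gamma\end{pmatrix}.
\]
Since $2g^2r_0^2=\gamma^2(\Cb-1)$, its characteristic polynomial is
\[
\mu^3+(\kappa+3\gamma)\mu^2+2\gamma(\kappa+\gamma\Cb)\mu+4\kappa\gamma^2(\Cb-1).
\]
The Routh-Hurwitz condition $(\kappa+3\gamma)(\kappa+\gamma\Cb)>2\kappa\gamma(\Cb-1)$ is exactly
\eqref{eq:second}.

By \eqref{eq:near}, $|u(0)-\kappa|\le2(|g|+\kappa)\epsilon/r_0$. So, if $\epsilon_0$ is small
enough, linearized stability provides $\lambda\in\,]0,\kappa]$ such that
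\begin{equation}\label{eq:decay}
|r(t)-r_0|+|u(t)-\kappa|+|D(t)-d/\Cb|\le K\epsilon\,\ee^{-\lambda t}\qquad\forall t\in[0,t_*[ .
\end{equation}
Decreasing $\epsilon_0$ again, we get $r\ge r_0/2$ on $[0,t_*[$, and hence $t_*=\infty$.

By \eqref{eq:decay}, $|\Im u(t)|\le K\epsilon\,\ee^{-\lambda t}$. Therefore the integral in
\eqref{eq:phase} converges, and by \eqref{eq:reduced} it does not depend on $\omega$.
Integrating $A'=(u-\kappa-\ii\omega)A$ we find
\[
A(t)=r(t)\,\ee^{-\ii(\omega t-\theta_\infty)}\exp\Big(-\ii\int_t^\infty\Im u(t')\,dt'\Big),\qquad
S(t)=\frac{u(t)}g\,A(t).
\]
Together with \eqref{eq:decay}, this gives
$|m(\rho_t)-m_c(\omega t-\theta_\infty)|\le K\epsilon\,\ee^{-\lambda t}$. Finally we apply
\eqref{eq:reduction} with $y=m_c(\omega t-\theta_\infty)$. Here $|z|=r_0$ and
$E\le(\sqrt{v(\rho_0)}+K\epsilon)\,\ee^{-\lambda t}$, and \eqref{eq:cycle} follows.
\end{proof}

\end{document}
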